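\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\x}{\mathbf{x}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}

\numberwithin{equation}{section}

\title[The second Jacobi eigenvalue without conformal balancing]{Rigidity by the second eigenvalue of the Jacobi operator without conformal balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C24, 58J50; Secondary 53C42.}
\keywords{Jacobi operator, second eigenvalue, Willmore energy, center of mass, flat tori.}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Batista, Cavalcante, Mendes and Nunes: a closed surface with nonpositive Euler characteristic in the unit sphere has second Jacobi eigenvalue at most $-2$, with equality only for the Clifford and equilateral tori. Our test functions are given by a formula, so no conformal balancing is required. The equality case is settled by Fourier series, without the classification of minimal tori and Klein bottles immersed by first eigenfunctions. The same test functions yield the companion theorem in $\Sp^1(r)\times\Sp^2(s)$.
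\end{abstract}

\maketitle

\section{Introduction}

The low eigenvalues of a Schr\"odinger operator with a curvature potential can determine the shape of a submanifold. The basic example is the Jacobi operator, whose potential is built from the second fundamental form $\sigma$ and the ambient curvature.

For closed hypersurfaces of Euclidean space, Harrell and Loss \cite{HL} proved that its second eigenvalue is at most zero and vanishes only on round spheres. El Soufi and Ilias \cite{EI} treated arbitrary potentials and arbitrary codimension in space forms. Mendes \cite{Mendes} then brought in the topology of the surface, and found that the Clifford torus is the maximizer among orientable surfaces of positive genus in $\Sp^3$.

Batista, Cavalcante, Mendes and Nunes extended the last result to every codimension and to nonorientable surfaces. The purpose of this paper is to give a simpler proof of their theorem. As in their work, surfaces are connected, and an immersion into $\Sp^n$ is \emph{full} if its image spans $\R^{n+1}$.

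\begin{maintheorem}[\cite{BCMN}]\label{thm1}
Suppose that a closed surface $\Sigma$ with $\chi(\Sigma)\le0$ is fully immersed in $\Sp^n$, and let $L=-\Delta-|\sigma|^2-2$. Then
\[
\lambda_2(L)\le-2.
\]
In the case of equality $\Sigma$ is orientable and, up to congruence, it is either
\begin{enumerate}
\item the Clifford torus, with $n=3$; or
\item the equilateral torus, with $n=5$.
\end{enumerate}
\end{maintheorem}

The proof in \cite{BCMN} finds test functions by the degree argument of Hersch \cite{Hersch} and Li and Yau \cite{LY} on the conformal group, and bounds their energy by a conformal area estimate. This method also underlies \cite{EI,ElSoufi,Mendes} and the recent work \cite{BM1}; see \cite{BM2,BM3} for further ambient spaces. For the equality case, \cite{BCMN} invokes Obata's theorem \cite{Obata} and two classifications of minimal immersions by first eigenfunctions: that of El Soufi and Ilias for tori \cite{EI2}, and that of El Soufi, Giacomini and Jazar for Klein bottles \cite{EGJ}. It also needs the nonflatness of the extremal Klein bottle \cite{Nad}.

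We use none of these results. Our test functions are affine functions of the position vector multiplied by $e^u$, where $u$ solves a Poisson equation. They are made orthogonal to the first eigenfunction by subtracting an ordinary center of mass, and one integration by parts gives the estimate. In the equality case the surface is flat, and the immersion can be read off from its Fourier series. Apart from the variational characterization of eigenvalues and the solvability of the Poisson equation, we need only the Gauss equation, the Gauss--Bonnet theorem and the list of closed flat surfaces.

The second theorem of \cite{BCMN} follows from the same estimate.

\begin{maintheorem}[\cite{BCMN}]\label{thm2}
Suppose that a closed orientable surface $\Sigma$ of positive genus is immersed in $M=\Sp^1(r)\times\Sp^2(s)$, where $r\ge s$. Let $N$ be its unit normal and $L=-\Delta-|\sigma|^2-\operatorname{Ric}_M(N,N)$. Then
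\[
\lambda_2(L)\le0.
\]
Equality forces $r=s$ and, up to congruence, $\Sigma$ is the totally geodesic torus $\Sp^1(r)\times\Sp^1(r)$.
\end{maintheorem}

\begin{remark}
The inequality in Proposition \ref{prop:main} below is due to El Soufi and Ilias \cite{EI}. What is new, to our knowledge, is its proof. The pointwise identity \eqref{eq:logf}, which we rederive, is the one behind the area estimate in \cite{BCMN}, where reference is made to Montiel and Ros \cite{MR}. Multiplying by the exponential of a solution of a Poisson equation is a familiar device for two-dimensional Dirac operators \cite{AC,Bar}. Lemmas \ref{lem:torus} and \ref{lem:klein} are the elementary flat cases of the theorems in \cite{EI2} and \cite{EGJ}, and the description of flat minimal surfaces by sums of exponentials goes back at least to Kenmotsu \cite{Kenmotsu}.
\end{remark}

{\bf Outline of the paper.}
Section \ref{pre} constructs the test functions and records two facts about flat surfaces. Theorem \ref{thm1} is proved in Section \ref{spheres} and Theorem \ref{thm2} in Section \ref{product}. Section \ref{examples} checks that both bounds are attained.

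\section{Preliminaries}\label{pre}

\subsection{Test functions for surfaces in the unit sphere}

Let $\x:\Sigma\to\Sp^n\subset\R^{n+1}$ be an immersion of a closed surface, with mean curvature vector $\vec H=\frac12\operatorname{tr}\sigma$ in $\Sp^n$. In the induced metric,
\begin{equation}\label{eq:x}
|\nabla\x|^2=2,\qquad \Delta\x=-2\x+2\vec H.
\end{equation}
Integrals are taken with respect to the Riemannian measure $dv$, so orientability plays no role. The Willmore energy is
\[
\mathcal W(\Sigma)=\int_\Sigma\big(1+|\vec H|^2\big)\,dv.
\]
Along $\Sigma$, a fixed vector $b\in\R^{n+1}$ splits as $b=b^T+b^N+\langle\x,b\rangle\x$, where $b^T$ is tangent to $\Sigma$ and $b^N$ is normal to $\Sigma$ in $\Sp^n$. Eigenvalues are numbered $\lambda_1<\lambda_2\le\cdots$, so $\lambda_2(-\Delta)$ is the first positive eigenvalue of the Laplacian.

\begin{proposition}\label{prop:main}
Let $q\in C^\infty(\Sigma)$ and $\lambda=\lambda_2(-\Delta-q)$. Then
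\[
\lambda\,|\Sigma|\le2\mathcal W(\Sigma)-\int_\Sigma q\,dv.
\]
If equality holds, there is $b\in\R^{n+1}$ with $|b|<1$ such that
\[
b^N=f\vec H\quad\text{and}\quad q+\lambda=\frac{2(1-|b|^2)}{f^2},
\qquad\text{where } f=1-\langle\x,b\rangle.
\]
\end{proposition}

\begin{proof}
Adding a constant to $q$ does not change $q+\lambda$. We may therefore assume that $\int_\Sigma q\,dv=2\mathcal W(\Sigma)$, and we must show that $\lambda\le0$. With this normalization there is a smooth solution $u$ of
\begin{equation}\label{eq:u}
\Delta u=1+|\vec H|^2-\frac q2,
\end{equation}
because the right-hand side has integral zero. Let $\varphi>0$ be a first eigenfunction of $-\Delta-q$, and set
\[
b=\frac{\int_\Sigma\varphi e^u\x\,dv}{\int_\Sigma\varphi e^u\,dv},\qquad
\delta=1-|b|^2,\qquad f=1-\langle\x,b\rangle,\qquad F=e^uf.
\]
Since $b$ is an average of unit vectors that are not all equal, $|b|<1$. Hence $\delta$, $f$ and $F$ are positive. Our test functions are the $n+2$ components of
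\[
\psi=e^uY,\qquad Y=\big(\sqrt\delta\,(\x-b),\ \langle\x-b,b\rangle\big).
\]
By the definition of $b$, each of them is orthogonal to $\varphi$.

From $|\x-b|^2=2f-\delta$ and $\langle\x-b,b\rangle=\delta-f$ we get
\[
|Y|^2=\delta(2f-\delta)+(\delta-f)^2=f^2,\qquad
|\nabla Y|^2=2\delta+|\nabla f|^2.
\]
Thus $|\psi|^2=F^2$ and, since $\sum_iY_i\nabla Y_i=f\nabla f$,
\[
|\nabla\psi|^2=e^{2u}\big(2\delta+|\nabla f+f\nabla u|^2\big)
=\frac{2\delta}{f^2}F^2+|\nabla F|^2.
\]
Adding the Rayleigh inequalities for the components of $\psi$ gives
\begin{equation}\label{eq:rayleigh}
\lambda\int_\Sigma F^2\,dv\le\int_\Sigma|\nabla F|^2\,dv
+\int_\Sigma\Big(\frac{2\delta}{f^2}-q\Big)F^2\,dv.
\end{equation}

To evaluate the last term, note that $\nabla f=-b^T$. Together with \eqref{eq:x}, this yields
\[
|\nabla f|^2=2f-f^2-\delta-|b^N|^2,\qquad
\Delta f=2(1-f)-2\langle\vec H,b^N\rangle.
\]
Writing $E=b^N/f-\vec H$, we obtain
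\begin{equation}\label{eq:logf}
\Delta\ln f=\frac{f\Delta f-|\nabla f|^2}{f^2}
=\frac{\delta}{f^2}-1-|\vec H|^2+|E|^2.
\end{equation}
The sum of \eqref{eq:u} and \eqref{eq:logf} reads
\begin{equation}\label{eq:logF}
\frac{2\delta}{f^2}-q=2\Delta\ln F-2|E|^2.
\end{equation}
As $\int_\Sigma F^2\Delta\ln F\,dv=-2\int_\Sigma|\nabla F|^2\,dv$, inequality \eqref{eq:rayleigh} becomes
\[
\lambda\int_\Sigma F^2\,dv\le-3\int_\Sigma|\nabla F|^2\,dv-2\int_\Sigma|E|^2F^2\,dv.
\]
Therefore $\lambda\le0$. If $\lambda=0$, then $F$ is constant and $E=0$, and \eqref{eq:logF} gives $q=2\delta/f^2$.
\end{proof}

\begin{remark}
The unit vector $Y/f$ is a conformal image of $\x$. The classical method takes it as the test map, and then orthogonality to $\varphi$ is a nonlinear equation for $b$. Multiplication by $F$ clears the denominator and makes that equation linear. It costs $\int_\Sigma|\nabla F|^2\,dv$ in energy, but by the choice of $u$ the last term of \eqref{eq:rayleigh} returns four times as much.
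\end{remark}

\subsection{Closed flat surfaces}\label{flat}

A closed flat surface is either a torus $\R^2/\Gamma$, with $\Gamma$ a lattice, or a Klein bottle, namely the quotient of $\R^2$ by the group generated by
\begin{equation}\label{eq:klein}
(t,y)\mapsto(t+\alpha,-y),\qquad(t,y)\mapsto(t,y+\beta),
\end{equation}
for some $\alpha,\beta>0$ (see \cite[Section 2.5]{Wolf}). On the torus, the functions $e_\xi(p)=e^{i\langle\xi,p\rangle}$, with $\xi$ in the dual lattice
\[
\Gamma^*=\{\xi\in\R^2:\langle\xi,\Gamma\rangle\subset2\pi\Z\},
\]
form a basis of eigenfunctions of $-\Delta$, with eigenvalues $|\xi|^2$.

\begin{lemma}\label{lem:basis}
If $\xi_1,\xi_2\in\Gamma^*$ are linearly independent and $|\xi_1|^2=|\xi_2|^2=\lambda_2(-\Delta)$, then $(e_{\xi_1},e_{\xi_2}):\R^2/\Gamma\to\Sp^1\times\Sp^1$ is a diffeomorphism.
\end{lemma}

\begin{proof}
It suffices to show that $\xi_1,\xi_2$ generate $\Gamma^*$. Modulo $\Z\xi_1+\Z\xi_2$, any element of $\Gamma^*$ equals $a_1\xi_1+a_2\xi_2$ with $|a_1|,|a_2|\le\frac12$. This vector of $\Gamma^*$ is strictly shorter than $\xi_1$, so it is zero.
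\end{proof}

\section{Spectral rigidity of surfaces with nonpositive Euler characteristic in spheres}\label{spheres}

We first determine the flat surfaces that can occur in the equality case, and then prove Theorem \ref{thm1}.

\subsection{Flat minimal tori}

The \emph{Clifford torus} in $\Sp^3\subset\C^2$ and the \emph{equilateral torus} in $\Sp^5\subset\C^3$ are, respectively, the embeddings
\begin{equation}\label{eq:models}
(z,w)\mapsto\tfrac1{\sqrt2}(z,w),\qquad(z,w)\mapsto\tfrac1{\sqrt3}(z,w,zw)
\end{equation}
of $\Sp^1\times\Sp^1=\{|z|=|w|=1\}$.

\begin{lemma}\label{lem:torus}
Let $\Sigma=\R^2/\Gamma$ be a flat torus with $\lambda_2(-\Delta)=2$. Then every full isometric minimal immersion $\x:\Sigma\to\Sp^n$ is congruent to one of the embeddings \eqref{eq:models}.
\end{lemma}

\begin{proof}
Since $\Delta\x=-2\x$, we can write
\[
\x=\sum_{\xi\in S}v_\xi e_\xi,\qquad
v_\xi\in\C^{n+1}\setminus\{0\},\qquad v_{-\xi}=\overline{v_\xi},
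\]
where $S=\{\pm\xi_1,\dots,\pm\xi_m\}\subset\Gamma^*$ lies on the circle $|\xi|=\sqrt2$. Distinct points of $\Gamma^*$ are at least $\sqrt2$ apart, so distinct vectors of $S$ make an angle of at least $\pi/3$. Hence $m\le3$. If $m=3$, then $S$ is a regular hexagon, which we label so that $\xi_3=\xi_1+\xi_2$.

A chord of a circle is determined by its midpoint unless it is a diameter. So a nonzero sum $\xi+\eta$, with $\xi,\eta\in S$ possibly equal, determines $\{\xi,\eta\}$. Comparing Fourier coefficients in $\x\cdot\x=1$, where the dot is the complex bilinear product, we find that $v_\xi\cdot v_\eta=0$ whenever $\xi+\eta\ne0$. This says that the $2m$ vectors $\operatorname{Re}v_{\xi_j}$, $\operatorname{Im}v_{\xi_j}$ are mutually orthogonal, with $|\operatorname{Re}v_{\xi_j}|=|\operatorname{Im}v_{\xi_j}|$. By fullness they span $\R^{n+1}$. Thus $n+1=2m$ and, in suitable orthonormal coordinates,
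\[
\x=(r_1e_{\xi_1},\dots,r_me_{\xi_m})\in\C^m,\qquad r_j>0.
\]

Because $\x$ is isometric,
\[
\sum_{j=1}^mr_j^2\langle\xi_j,X\rangle^2=|X|^2\qquad\text{for all }X\in\R^2.
\]
In particular $m\ge2$. If $m=2$, the matrix with rows $r_1\xi_1,r_2\xi_2$ is orthogonal, so $r_1^2=r_2^2=\frac12$. If $m=3$, taking $X\perp\xi_k$ gives $r_i^2+r_j^2=\frac23$ for $\{i,j,k\}=\{1,2,3\}$, so every $r_j^2$ equals $\frac13$. In both cases $\x$ has the form \eqref{eq:models} with $(z,w)=(e_{\xi_1},e_{\xi_2})$, and this pair identifies $\Sigma$ with $\Sp^1\times\Sp^1$ by Lemma \ref{lem:basis}.
\end{proof}

\subsection{Flat Klein bottles}

\begin{lemma}\label{lem:klein}
A flat Klein bottle with $\lambda_2(-\Delta)=2$ has no isometric minimal immersion into $\Sp^n$.
\end{lemma}

\begin{proof}
The function $\cos(2\pi y/\beta)$ is invariant under \eqref{eq:klein}, so $(2\pi/\beta)^2\ge2$. Suppose that $\x$ is such an immersion. Its lift to $\R^2$ has periods $(2\alpha,0)$ and $(0,\beta)$ and satisfies $\Delta\x=-2\x$. It is therefore a combination of functions $e^{i(at+cy)}$ with $a^2+c^2=2$ and $c\in(2\pi/\beta)\Z$. If $c\ne0$, then $c^2\ge2$, and so $a=0$. Hence $\x(t,y)=A(t)+B(y)$. Differentiating $\x(t+\alpha,-y)=\x(t,y)$ in $y$ at $y=0$ gives $B'(0)=0$. Thus $\partial_y\x$ vanishes along $y=0$, which is impossible for an immersion.
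\end{proof}

\subsection{The Willmore bound and its equality case}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $K$ be the Gaussian curvature of $\Sigma$. We apply Proposition \ref{prop:main} with $q=|\sigma|^2$, so that $\lambda=\lambda_2(L)+2$. The Gauss equation $|\sigma|^2=2+4|\vec H|^2-2K$ and the Gauss--Bonnet theorem give
\begin{equation}\label{eq:W}
\big(\lambda_2(L)+2\big)|\Sigma|\le4\pi\chi(\Sigma)-2\int_\Sigma|\vec H|^2\,dv.
\end{equation}
Since $\chi(\Sigma)\le0$, we conclude that $\lambda_2(L)\le-2$.

Assume now that $\lambda_2(L)=-2$. Then $\vec H=0$ and equality holds in Proposition \ref{prop:main}. So there is a vector $b$ with $|b|<1$ such that
\begin{equation}\label{eq:equality}
b^N=0,\qquad|\sigma|^2=\frac{2(1-|b|^2)}{(1-\langle\x,b\rangle)^2}>0.
\end{equation}
Differentiating the constant vector $b=b^T+\langle\x,b\rangle\x$ and taking the component normal to $\Sigma$ in $\Sp^n$, we get $\sigma(b^T,\cdot)=0$. A trace-free symmetric form on a plane that has a nontrivial kernel is zero. As $\sigma$ vanishes nowhere, it follows that $b^T\equiv0$. Then $b$ is parallel to $\x$ at every point, so $b=0$.

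Now \eqref{eq:equality} gives $|\sigma|^2=2$. Hence $K=0$ and $\lambda_2(-\Delta)=\lambda_2(L)+4=2$. By Lemma \ref{lem:klein}, the flat surface $\Sigma$ is a torus, and Lemma \ref{lem:torus} completes the proof.
\end{proof}

\begin{remark}
Inequality \eqref{eq:W} holds for every closed surface. It is the estimate $\lambda_2(L)|\Sigma|\le-2\mathcal W(\Sigma)+4\pi\chi(\Sigma)$ of \cite[Theorem 3.3]{BCMN}.
\end{remark}

\section{Spectral rigidity of surfaces in $\Sp^1(r)\times\Sp^2(s)$}\label{product}

After rescaling we may assume that $r^2+s^2=1$. Then $M\subset\Sp^4\subset\R^2\times\R^3$, as in \cite{BCMN}, and Proposition \ref{prop:main} applies to surfaces in $M$. In this section $\sigma$ and $H$ denote the second fundamental form and the mean curvature of $\Sigma$ in $M$, while $\vec H$ is still the mean curvature vector in the sphere.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $T$ be a unit vector field tangent to the factor $\Sp^1(r)$, let $\nu=\langle N,T\rangle$, and let $n_1,n_2$ be the outer unit normals of $\Sp^1(r)\subset\R^2$ and $\Sp^2(s)\subset\R^3$. The projection of $T$ to $\Sigma$ has squared length $1-\nu^2$. Tracing the second fundamental form of $M\subset\R^5$ over $\Sigma$, we therefore obtain
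\[
2\vec H-2\x=\Delta\x=2HN-\frac{1-\nu^2}{r}\,n_1-\frac{1+\nu^2}{s}\,n_2,
\]
whence
\[
2\big(1+|\vec H|^2\big)=2H^2+\frac{(1-\nu^2)^2}{2r^2}+\frac{(1+\nu^2)^2}{2s^2}.
\]
Moreover $\operatorname{Ric}_M(N,N)=(1-\nu^2)/s^2$, and the Gauss equation in $M$ is $2K=2\nu^2/s^2+4H^2-|\sigma|^2$. Thus $L=-\Delta-q$ with
\[
q=4H^2-2K+\frac{1+\nu^2}{s^2}.
\]
Proposition \ref{prop:main} and the Gauss--Bonnet theorem now give
\[
\lambda_2(L)|\Sigma|\le4\pi\chi(\Sigma)-\int_\Sigma\Big[2H^2+\frac{\nu^2(1-\nu^2)}{s^2}
+\Big(\frac1{s^2}-\frac1{r^2}\Big)\frac{(1-\nu^2)^2}{2}\Big]dv.
\]
Since $\chi(\Sigma)\le0$ and $r\ge s$, this shows that $\lambda_2(L)\le0$.

If $\lambda_2(L)=0$, then $\chi(\Sigma)=0$ and the three terms in the bracket vanish. In particular $H=0$, and either $\nu^2\equiv1$ or $\nu\equiv0$. In the first case $\Sigma$ would cover $\Sp^2(s)$, contradicting $\chi(\Sigma)=0$. So $\nu\equiv0$, and then $r=s$. The Gauss equation becomes $2K=-|\sigma|^2$, and integration gives $\sigma=0$.

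Being totally geodesic and tangent to $T$, the surface is a Riemannian covering of the product of $\Sp^1(r)$ with a great circle. Up to congruence, then, $\Sigma=\R^2/\Gamma$ and $\x=(re_{\xi_1},re_{\xi_2},0)$, with orthogonal $\xi_1,\xi_2\in\Gamma^*$ of length $1/r$. As $L=-\Delta-1/r^2$, we have $\lambda_2(-\Delta)=1/r^2$. By Lemma \ref{lem:basis}, the covering has one sheet.
\end{proof}

\section{Examples attaining the bounds}\label{examples}

The tori \eqref{eq:models} are flat. Their dual lattices are generated by two vectors of length $\sqrt2$, at angle $\pi/2$ and $2\pi/3$ respectively, and their coordinate functions correspond to shortest nonzero vectors. Hence $\lambda_2(-\Delta)=2$ and $\Delta\x=-2\x$. Both tori are therefore minimal, with $|\sigma|^2=2$ and $\lambda_2(L)=-2$.

On the totally geodesic torus $\Sp^1(r)\times\Sp^1(r)\subset\Sp^1(r)\times\Sp^2(r)$ we have $L=-\Delta-1/r^2$ and $\lambda_2(-\Delta)=1/r^2$, so $\lambda_2(L)=0$.

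\end{document}
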